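\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp convergence rates for the PME in a tube]{Sharp convergence to traveling waves for the Porous Medium equation in a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
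We study nonnegative solutions with bounded support of $\partial_tu=\Delta u^m$, $m>1$, in a tube $D\times\RR$ with zero Dirichlet data. We prove that they converge to a pair of diverging traveling waves in \emph{relative error} in the whole tube, up to a vanishing displacement of the fronts. Both the error and the displacement are of order
\[
t^{-\min\{1,\nu\}},\qquad \nu=\frac{\sqrt{\lambda_2/\lambda_1}-1}{m-1},
\]
where $\lambda_1<\lambda_2$ are the first two Dirichlet eigenvalues of $D\subset\RR^N$. This rate is \emph{optimal}. In the single case $\nu=1$, $N\ge2$, our bound has an extra factor $\ln t$. In particular, the \emph{free boundary} converges to that of the wave, uniformly up to the wall. We also find the exact rate of convergence to the Friendly Giant between the fronts.
\end{abstract}

\maketitle

\section{Introduction}
This paper is about the behaviour for large times of the solutions to the Porous Medium equation (PME)
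\begin{equation}\label{eq:PME}
\begin{cases}
\partial_tu=\Delta u^m &\text{in }\Omega\times(0,\infty),\\
u=0 &\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in }\Omega,
\end{cases}
\end{equation}
in a tube $\Omega=D\times\RR$. Here $m>1$, the section $D\subset\RR^N$ is a smooth bounded domain, $N\geq1$, and
\begin{equation}\label{eq:data}
u_0\in L^\infty(\Omega)\text{ is nonnegative, nontrivial and has bounded support.}
\end{equation}
We write $x=(z,y)\in D\times\RR$ and call $\partial\Omega$ the \emph{wall}.

It is known that $u$ develops two fronts, located near $y=\pm c_*\ln t$, and that between them it resembles the separable solution of the problem in $D$. The rigorous results are due to V\'azquez \cite{V1}, Gilding and Goncerzewicz \cite{GG}, and Audrito, G\'arriz and Quir\'os \cite{AGQ}; see \cite{BKW} for a formal and numerical study in strips. In bounded domains the optimal rate in relative error is known \cite{AP,JRX}. In tubes, as far as we know, no rate of convergence to the waves was available, and the free boundary was known to converge only under a convexity assumption on the wave. We first fix the notation and recall these results.

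\subsection*{The rescaled problem.} Put $\alpha=\frac1{m-1}$ and $\beta=\frac{m-1}m$, so that $m\alpha=1+\alpha=1/\beta$. The function
\[
v(x,\tau)=t^\alpha u(x,t),\qquad \tau=\ln t,
\]
vanishes on the wall and solves
\[
\cN[v]:=\partial_\tau v-\Delta v^m-\alpha v=0 .
\]
Let $\Phi(z)$ be the positive solution of $-\Delta\Phi^m=\alpha\Phi$ in $D$ which vanishes on $\partial D$; then $t^{-\alpha}\Phi$ is the \emph{Friendly Giant} \cite{AP}. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $D$, let $k_j=\sqrt{\lambda_j}$, and let $\psi_j$ be orthonormal eigenfunctions, with $\psi:=\psi_1>0$. By Hopf's lemma, $\Phi^m$ and $\psi$ are both comparable to $d(z):=\mathrm{dist}(z,\partial D)$.

We use the following standard facts \cite{V2}. The solution $u$ is bounded, and its support is bounded on bounded time intervals. For $t>0$ it is continuous up to the wall, it is smooth where it is positive, and $\partial_tu\in L^1_{\rm loc}$. Moreover,
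\begin{equation}\label{eq:basic}
0\le v\le\Phi,\qquad\partial_\tau v\ge0 .
\end{equation}
The two free boundaries are described by $\Gamma_v^\pm(z,\tau):=\sup\{\pm y: v(z,y,\tau)>0\}$.

\subsection*{The work of V\'azquez and of Gilding and Goncerzewicz.} The wave was constructed in \cite{V1}. Its uniqueness and the value of its speed come from \cite{GG}.

\begin{thm}[\cite{V1,GG}]\label{thm:wave}
Let $c_*=\alpha/k_1$. Up to translations in $\xi$, there is a unique continuous function $\varphi(z,\xi)\ge0$ on $\overline\Omega$ with the following properties: $\varphi(z,y-c_*\tau)$ is a weak solution of $\cN=0$ vanishing on the wall; $\varphi$ is nonincreasing in $\xi$; $\varphi\to\Phi$ as $\xi\to-\infty$; and $\varphi=0$ for $\xi\ge\xi_0$, for some $\xi_0$.
\end{thm}

We fix the translation by $\int_\Omega\varphi\,\psi\, e^{k_1\xi}=1$, and we set
\[
\Gamma(z):=\sup\{\xi:\varphi(z,\xi)>0\},\qquad M_j^\pm:=\int_\Omega u_0\,\psi_j\,e^{\pm k_jy}\rd x,\qquad \ell^\pm:=\frac{\ln M_1^\pm}{k_1}.
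\]
Using the conservation of $M_1^\pm$, Gilding and Goncerzewicz \cite[Section 4]{GG} showed that $v$ converges in absolute error, in the moving frame, to a translate of $\varphi$. They also proved that $\Gamma_v^+-c_*\tau-\ell^+$ lies asymptotically above $\Gamma$, pointwise in $z$, and below the \emph{concave envelope} of $\Gamma$.

\subsection*{The work of Audrito, G\'arriz and Quir\'os.} These authors obtained the first estimates in relative error. Their main theorem contains the following statements.

\begin{thm}[\cite{AGQ}]\label{thm:AGQ}
Assume also that $u_0^m\in C^1(\overline\Omega)$ vanishes on the wall. If $0<c<c_*$, then $v/\Phi\to1$ uniformly in $D\times\{|y|\le c\tau\}$ as $\tau\to\infty$. If $c>c_*$, then $v=0$ in $D\times\{|y|\ge c\tau\}$ for large $\tau$. Moreover, $\sup_D|\Gamma_v^+(\cdot,\tau)-c_*\tau-\Gamma|$ stays bounded as $\tau\to\infty$.
\end{thm}

\subsection*{Our main result.} We compare $v$ with the product of two waves,
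\[
S(x,\tau):=\frac{\varphi(z,\xi^+)\,\varphi(z,\xi^-)}{\Phi(z)},\qquad\xi^\pm:=\pm y-c_*\tau-\ell^\pm .
\]
Two exponents appear. The first one is
\[
\nu:=c_*(k_2-k_1)=\frac{\sqrt{\lambda_2/\lambda_1}-1}{m-1}.
\]
The second one, $\kappa=\kappa(m,D)\in(0,k_1)$, is defined by the eigenvalue problem \eqref{eq:kappa} and satisfies $\frac1m<c_*\kappa<1$.

\begin{thm}\label{thm:main}
Let $u_0$ satisfy \eqref{eq:data}. Put $\ve(\tau)=\tau e^{-\tau}$ if $\nu=1$ and $N\ge2$, and $\ve(\tau)=e^{-\min\{1,\nu\}\tau}$ in all other cases. There are $C,T>0$ such that {\rm(i)--(iii)} hold for all $\tau\ge T$.

\noindent{\rm(i)} For every $x\in\Omega$, with $\ve=\ve(\tau)$,
\begin{equation}\label{eq:main}
(1-C\ve)\,S(x,\tau-C\ve)\le v(x,\tau)\le(1+C\ve)\,S(x,\tau+C\ve).
\end{equation}

\noindent{\rm(ii)} The function $\Gamma$ is H\"older continuous up to $\partial D$, and
\begin{equation}\label{eq:FB}
\sup_{z\in D}\big|\Gamma_v^\pm(z,\tau)-c_*\tau-\ell^\pm-\Gamma(z)\big|\le C\ve(\tau).
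\end{equation}

\noindent{\rm(iii)} For $z\in D$ and $|y|\le c_*\tau$,
\begin{equation}\label{eq:inner}
C^{-1}e^{-\kappa(c_*\tau-|y|)}\le1-\frac{v(z,y,\tau)}{\Phi(z)}\le Ce^{-\kappa(c_*\tau-|y|)}.
\end{equation}
Furthermore, the exponent $\min\{1,\nu\}$ is optimal for every $m$ and $D$:

\noindent{\rm(iv)} Let $\nu\le1$ and $M_2^+\neq0$. If \eqref{eq:main} holds for large $\tau$ with some $\eta(\tau)\in[0,1]$ in place of $C\ve$, then $\liminf_{\tau\to\infty}e^{\nu\tau}\eta(\tau)>0$. For any $\nu$ and $u_0$, at most one of the solutions $u(x,t+t_0)$, $t_0\ge0$, satisfies \eqref{eq:main} or \eqref{eq:FB} with $o(e^{-\tau})$ in place of $C\ve$.
\end{thm}

Let us compare this with the results above. Part (i) is an estimate in relative error with no excluded region: it covers the wall, the fronts, and the points where they meet. Part (ii) replaces the bound $O(1)$ of Theorem \ref{thm:AGQ} by a negative power of $t$, and removes the concave envelope from \cite{GG}. By (iii), the relative error in $\{|y|\le c\ln t\}$, $c<c_*$, is exactly of order $t^{-\kappa(c_*-c)}$, and $v/\Phi\to1$ precisely where $c_*\tau-|y|\to\infty$. In a strip, the optimal rate in (i) is $t^{-1}$ for $m\le2$ and $t^{-1/(m-1)}$ for $m\ge2$.

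Two points are left open. We do not know whether the logarithm is needed when $N\ge2$ and $m=\sqrt{\lambda_2/\lambda_1}$. Also, when $\nu<1$ we prove optimality for \eqref{eq:main}, but not for its consequence \eqref{eq:FB} taken alone.

Several tools are adapted from earlier work. The comparison of potentials, combined with conserved moments, was used by Kim and McCann \cite{KM} to obtain optimal rates for fast diffusion in the whole space. Barriers made by modulating the height and the position of a wave go back to Fife and McLeod \cite{FM}; they were used for degenerate diffusion by Bir\'o \cite{Bi}, and in tubes in \cite{AGQ}. Lemma \ref{lem:grad} is a version, valid up to the wall, of the Aronson--B\'enilan inequality \cite{AB}. Proposition \ref{prop:steep} plays the role that the nondegeneracy estimate of \cite{CVW} has in the whole space. We use no regularity theory for the free boundary, and we do not use Theorem \ref{thm:AGQ}.

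\subsection*{Structure of the paper.} Section \ref{sec:front} shows that the wave is steep near its free boundary, uniformly up to the wall. Section \ref{sec:tail} studies its tail and glues two waves together. In Section \ref{sec:pot} we obtain the rate for the potential of $u$. Section \ref{sec:proof} proves Theorem \ref{thm:main}, with a logarithm whenever $\nu=1$, and Section \ref{sec:strip} removes the logarithm when $N=1$.

We write $f\lesssim g$ or $f=O(g)$ for bounds whose constants depend only on $m$, $D$, $u_0$ and parameters already fixed, and $f\asymp g$ for two-sided bounds.

\section{The wave near its free boundary}\label{sec:front}
In this section we work in the variables $(z,\xi)$ and write
\[
Q=\varphi^m,\qquad F=Q/\psi,\qquad b=\nabla\ln\psi,\qquad Y=\nabla Q-Qb=\psi\nabla F .
\]

\begin{lem}\label{lem:reg}
We have $Q\in C^{1,1/m}(\overline\Omega)$ and $F\in C^{1/m}(\overline\Omega)$, with finite global norms, and
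\begin{equation}\label{eq:Y}
|Y|\lesssim\psi^{1/m},\qquad|Y|\lesssim Q^{1/(m+1)}.
\end{equation}
Moreover, $Q/\Phi^m\to1$ uniformly in $D$ as $\xi\to-\infty$.
\end{lem}
\begin{proof}
We have $\Delta Q=-c_*\partial_\xi\varphi-\alpha\varphi$, with $\varphi$ bounded and $Q=0$ on the wall. The $W^{1,p}$ estimates, applied on pieces of the tube of unit length, show that $Q$, and hence $\varphi$, is uniformly H\"older continuous. By the Schauder estimates in divergence form \cite[Section 8.11]{GT}, $Q$ is Lipschitz. Thus $\varphi\in C^{1/m}$, and the same estimates give $Q\in C^{1,1/m}$.

Let $x$ be close to the wall, let $\bar x$ be its projection on the wall and $n$ the inner normal there. Then
\[
\nabla Q(x)=\partial_nQ(\bar x)\,n+O(d^{1/m}),\qquad Q(x)=\partial_nQ(\bar x)\,d+O(d^{1+1/m}),\qquad b=n/d+O(1).
\]
This gives the first bound in \eqref{eq:Y}. Hence $|\nabla F|\lesssim d^{1/m-1}$, and so $F\in C^{1/m}$. The last assertion follows by equicontinuity.

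Put $R=Q(x)^{m/(m+1)}$. If $R\ge d$, the second bound in \eqref{eq:Y} follows from the first. If $R<d$, Taylor's formula in $B_R(x)$ gives $0\le Q(x)-R|\nabla Q(x)|+CR^{1+1/m}$. Thus $|\nabla Q|\lesssim R^{1/m}$, and also $Q|b|\lesssim Q/R=R^{1/m}$.
\end{proof}

From now on we fix $L$ such that $Q\ge\frac34\Phi^m$ for $\xi\le-L$. The set $\cP=\{\varphi>0\}=\{\xi<\Gamma(z)\}$ is open and connected, and $Q$ is smooth in it. In $\cP$ we define
\[
a=mQ^\beta,\qquad P=-c_*\partial_\xi Q\ge0,\qquad q=P/Q,\qquad\cE=a|\nabla\ln F|^2,\qquad\cA=a\Delta+c_*\partial_\xi .
\]
The equation of the wave reads $a\Delta Q=(q-1/\beta)Q$. From this identity and its derivatives,
\begin{equation}\label{eq:AQ}
\cA Q=-Q/\beta,\qquad\cA\nabla Q=-(\alpha+\beta q)\nabla Q,\qquad \cA P=-(\alpha+\beta q)P .
\end{equation}
In particular $P>0$ in $\cP$, by the strong maximum principle.

\begin{lem}\label{lem:grad}
We have $\cE\lesssim1+q$ in $\cP$.
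\end{lem}
\begin{proof}
\emph{Step 1: A differential inequality.} Let $G=Q^{-1/m}|Y|^2=Q\cE/m$. Since $\operatorname{div}b=-\lambda_1-|b|^2$, we have $\Delta b=-2(Db)b$. Together with \eqref{eq:AQ}, this gives
\[
\cA Y=-(\alpha+\beta q)Y+(1-\beta q)Qb-2a(Db)Y .
\]
With $s=1/m$ and $\theta=s(1-s)$, the part of $\Delta G$ which is quadratic in the derivatives of $(Q,Y)$ is
\[
Q^{-s}\sum_i\Big(s(s+1)\frac{(\partial_iQ)^2}{Q^2}|Y|^2-4s\frac{\partial_iQ}{Q}\,Y\cdot\partial_iY+2|\partial_iY|^2\Big)\ge\theta\,G\,|\nabla\ln Q|^2 .
\]
Where $Y\ne0$, put $p=Y/Q$ and $e=p/|p|$, so that $\nabla\ln Q=b+p$ and $\cE=a|p|^2$. As $-Db=b\otimes b-D^2\psi/\psi$, we obtain
\[
\frac{\cA G}G\ge-C(1+q)-2(1+q)\frac{|b|}{|p|}+a\Big[4(b\cdot e)^2+\theta|b+p|^2-\frac C\psi\Big].
\]
Completing the square, $4(b\cdot e)^2+\theta|b+p|^2\ge\theta|b|^2+\frac\theta2|p|^2$. By Hopf's lemma, $1/\psi\lesssim1+|b|$. So the bracket is at least $\frac\theta2(|b|^2+|p|^2)-C$, and Young's inequality yields
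\[
\frac{\cA G}G\ge\frac\theta2\,\cE-C(1+q)-\frac{2(1+q)^2}{\theta\,\cE}.
\]
Hence there is $M$ such that $\cA G>0$ wherever $\cE>M(1+q)$.

\noindent\emph{Step 2: The maximum principle.} Choose $\gamma>0$ with $\gamma\sup a\le c_*$, so that $\cA e^{-\gamma\xi}\le0$. For $\sigma>0$ consider
\[
mG-M(P+Q)-\sigma e^{-\gamma\xi}.
\]
By \eqref{eq:Y}, $G\lesssim Q^{\frac2{m+1}-\frac1m}$, and the exponent is positive because $m>1$. So if this function is positive somewhere, it attains a positive maximum in $\cP$. At that point $\cE>M(1+q)$. Thus $\cA G>0$, while $\cA(P+Q)\le0$, which is impossible at a maximum. Letting $\sigma\to0$, we get $\cE\le M(1+q)$.
\end{proof}

\begin{prop}\label{prop:steep}
There are $A,\gamma>0$ such that $q\gtrsim e^{A\xi}F^{-\gamma}$ in $\cP$. Moreover, $\Gamma\in C^{\gamma/m}(\overline D)$.
\end{prop}
\begin{proof}
\emph{Step 1: Away from the wall and the front.} We claim that there is $A_0$ such that, for every $\delta>0$ and some $c_\delta>0$,
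\begin{equation}\label{eq:qint}
q\ge c_\delta\,e^{A_0\xi}\quad\text{in }\{Q\ge\delta\}.
\end{equation}
If $D'\Subset D$, the equation for $P$ in \eqref{eq:AQ} is uniformly elliptic with bounded coefficients in $D'\times(-\infty,-L)$. Harnack's inequality along a fixed line $\{z=z_0\}$ gives $P(z_0,\xi)\gtrsim e^{A_0\xi}$ for $\xi\le-L-1$. Applying it again across the sections, we get \eqref{eq:qint} for these $\xi$. The rest of $\{Q\ge\delta\}$ lies in a compact subset of $\cP$, where $P>0$.

\noindent\emph{Step 2: A minimum principle.} Let $\cB=\cA+2a\nabla\ln Q\cdot\nabla$. From \eqref{eq:AQ} we compute
\begin{equation}\label{eq:B}
\begin{aligned}
\cB q&=(1-\beta q)q,&\qquad\cB\ln F&=\cE+\lambda_1a-1/\beta,\\
\cB\xi&=c_*-2aq/c_*,&\cB\ln Q&=a|\nabla\ln Q|^2-1/\beta .
\end{aligned}
\end{equation}
Let $\sigma\in(0,1)$. By concavity, $\cB\ln(q+\sigma)\le2-\beta q$. The first two derivatives of $s\mapsto\ln(e^s+\sigma)$ lie in $[0,1]$, so Lemma \ref{lem:grad} gives $\cB\ln(F+\sigma)\le C_1(1+q)$, with $C_1\ge1$ independent of $\sigma$. Take $\gamma=\beta/(2C_1)$ and
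\[
\Theta=\ln(q+\sigma)+\gamma\ln(F+\sigma)-A\xi-\sigma\ln Q .
\]
Then
\[
\cB\Theta\le3+\frac1\beta-Ac_*-\Big(\frac\beta2-\frac{2Aa}{c_*}\Big)q .
\]
Fix $A\ge A_0$ large and then $\delta$ small, so that $\cB\Theta<0$ in $\{0<Q<\delta\}$. Since $\Theta\to+\infty$ as $Q\to0$ or $\xi\to-\infty$, it attains its minimum in $\cP$, and it must do so in $\{Q\ge\delta\}$. There $\Theta\ge-C$ uniformly in $\sigma$, by \eqref{eq:qint} and because $\xi\le\xi_0$. The bound for $q$ follows as $\sigma\to0$.

\noindent\emph{Step 3: The free boundary.} For $-L\le\xi<\Gamma(z)$ we now have $-\partial_\xi F^\gamma=\gamma F^\gamma q/c_*\gtrsim1$. If $\Gamma(z')<\Gamma(z)$, we integrate and use that $F(z',\Gamma(z'))=0$ to get
\[
\Gamma(z)-\Gamma(z')\lesssim F(z,\Gamma(z'))^\gamma\lesssim|z-z'|^{\gamma/m}.\qedhere
\]
\end{proof}

\section{The region between the fronts}\label{sec:tail}
We use the comparison principle in the following form. Let $v_1,v_2\ge0$ be continuous for $\tau\ge\tau_1$ and vanish on the wall, with $\partial_\tau v_i,\Delta v_i^m\in L^1_{\rm loc}$. Let the support of $v_1$ be bounded on bounded time intervals. \emph{If $v_1\le v_2$ at $\tau=\tau_1$, and $\cN[v_1]\le\cN[v_2]$ a.e.\ in $\{v_1>v_2\}$, then $v_1\le v_2$.} Indeed, Kato's inequality gives
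\[
(\partial_\tau-\alpha)(v_1-v_2)_+\le\Delta(v_1^m-v_2^m)_+,
\]
and it suffices to test with $\psi$. The same proof works in a part of the tube bounded by moving sections, if $v_1<v_2$ on these sections. The wave is admissible, since $\varphi$ is continuous, monotone in $\xi$ and smooth in $\cP$, so that $\partial_\xi\varphi\in L^1_{\rm loc}$.

\subsection*{The exponent $\kappa$.} Let $a_0=m\Phi^{m-1}\asymp d^\beta$. For $0\le\gamma\le k_1$, put
\[
\Lambda(\gamma)=\min_{g\in H^1_0(D)\setminus\{0\}}\frac{\int_D\big(|\nabla g|^2-\gamma^2g^2\big)}{\int_Dg^2/a_0}.
\]
By Hardy's inequality, $H_0^1(D)$ embeds compactly in $L^2(D,a_0^{-1}\rd z)$. So there is a positive minimizer $g_\gamma$, and it solves $-\Delta g_\gamma=(\gamma^2+\Lambda(\gamma)/a_0)g_\gamma$. Hardy's inequality also shows that $g_\gamma\in W_0^{1,p}$ implies $g_\gamma\in W^{2,p}$. Hence $g_\gamma\in C^1(\overline D)$, and $g_\gamma\asymp\psi$ by Hopf's lemma.

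The function $\Lambda$ is continuous and strictly decreasing. We have $\Lambda(k_1)=0$, and $\Lambda(0)=1+\alpha$ because $-\Delta\Phi^m=(1+\alpha)\Phi^m/a_0$. We define $\kappa\in(0,k_1)$ as the only root of
\begin{equation}\label{eq:kappa}
\Lambda(\kappa)=\alpha+c_*\kappa .
\end{equation}
The two fronts will interact with strength $e^{-2c_*\kappa\tau}$. The next lemma shows that this never affects the rate.

\begin{lem}\label{lem:kappa}
We have $1/m<c_*\kappa<1$ and $2c_*\kappa>\min\{1,\nu\}$.
\end{lem}
\begin{proof}
The bound $c_*\kappa<1$ follows from $\Lambda(\kappa)<\Lambda(0)$. The function $g=g_\kappa$ is not a multiple of $\psi$, since $a_0$ is not constant. Hence
\[
\int|\nabla g|^2=\kappa^2\int g^2+(\alpha+c_*\kappa)\int\frac{g^2}{a_0}<\Big(\frac{\kappa^2}{k_1^2}+\frac{\alpha+c_*\kappa}{m\alpha}\Big)\int|\nabla g|^2 .
\]
With $s=\kappa/k_1$, so that $c_*\kappa=\alpha s$, this reads $(1+s)(s-\beta)>0$. Thus $c_*\kappa>\alpha\beta=1/m$.

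Next, $\lambda_2\le4\lambda_1$. Equality holds if $N=1$, and $\lambda_2\le(1+4/N)\lambda_1$ in general \cite{PPW,Th}. Therefore $\nu\le\alpha$, and $\min\{1,\nu\}\le\min\{1,\frac1{m-1}\}\le\frac2m$.
\end{proof}

\begin{lem}\label{lem:tail}
There is $\delta=\delta(m,D)>0$ with the following property. Let $0\le v\le\Phi$ be a solution for $\tau\ge\tau_1$, and let $0<R<c_*\tau_1$.

\noindent{\rm(i)} If $v^m\ge(1-\delta)\Phi^m$ for $|y|\le c_*\tau-R$, then $1-v/\Phi\lesssim e^{-\kappa(c_*\tau-|y|)}$.

\noindent{\rm(ii)} If $v=0$ for $|y|\ge c_*\tau+R$, then $1-v/\Phi\gtrsim e^{-\kappa(c_*\tau-|y|)}$ for $|y|\le c_*\tau$ and large $\tau$.
\end{lem}
\begin{proof}
If $|E|\le\Phi^m/2$, Taylor's formula gives
\begin{equation}\label{eq:lin}
a_0\,\cN\big[(\Phi^m-E)^{1/m}\big]=\cL E+O\Big(\frac{|E|(|E|+|\partial_\tau E|)}\psi\Big),\qquad\cL=a_0\Delta+\alpha-\partial_\tau .
\end{equation}
Fix $\kappa<\kappa'<\min\{2\kappa,k_1\}$ and $c_*\kappa<\sigma<1$. The operator $\cL$ multiplies $g_\gamma e^{\gamma(\pm y-c_*\tau)}$ by $\alpha+c_*\gamma-\Lambda(\gamma)$, which is zero for $\gamma=\kappa$ and positive for $\gamma=\kappa'$. It multiplies $E_0:=e^{-\sigma(\tau-\tau_1)}\Phi^m$ by $\sigma-1<0$. We normalize so that $g_{\kappa'}\le g_\kappa/2$ and $\Phi^m\le g_\kappa/2$.

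(i) In the region where both $\zeta^\pm:=\pm y-c_*\tau+R$ are nonpositive, take
\[
E=\delta\Big[E_0+\sum_\pm\big(g_\kappa e^{\kappa\zeta^\pm}-g_{\kappa'}e^{\kappa'\zeta^\pm}\big)\Big].
\]
With $I=E_0+\psi\sum_\pm e^{\kappa'\zeta^\pm}$, we have $-\cL E\gtrsim\delta I$, and the error in \eqref{eq:lin} is $O(\delta^2I)$. These constants depend only on $m$ and $D$. So $(\Phi^m-E)^{1/m}$ is a subsolution if $\delta$ is small. Moreover, $E>\delta\Phi^m$ at $\tau=\tau_1$ and on the sections $\zeta^\pm=0$. By comparison, $\Phi^m-v^m\le E\lesssim\Phi^me^{-\kappa(c_*\tau-|y|)}$. Outside the region the bound is trivial.

(ii) In the region $\zeta:=y-c_*\tau-R\le0$, take $E=\delta[g_\kappa e^{\kappa\zeta}+g_{\kappa'}e^{\kappa'\zeta}-BE_0]$, where $B\Phi^m\ge g_\kappa+g_{\kappa'}$. As before, $(\Phi^m-E)^{1/m}$ is a supersolution for small $\delta$. It is at least $\Phi$ at $\tau=\tau_1$, and it is positive on $\zeta=0$, where $v=0$. Hence $\Phi^m-v^m\ge E$. Since $\sigma>c_*\kappa$, the term $BE_0$ is negligible for $y\ge0$ and large $\tau$. The case $y\le0$ is symmetric.
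\end{proof}

\begin{cor}\label{cor:tail}
The function $K=\Phi^m-Q$ satisfies $0\le K\lesssim\psi e^{\kappa\xi}$ and $|\nabla K|\lesssim e^{\kappa\xi}$ in $\Omega$, and $|\Delta K|\lesssim\psi^{-\beta}e^{\kappa\xi}$ for $\xi\le-L$.
\end{cor}
\begin{proof}
By Lemma \ref{lem:reg}, we may apply Lemma \ref{lem:tail}(i) to the wave. Taking $y=0$ gives the first bound. For $\xi\le-L$ we have
\[
\Delta K+\frac{c_*}a\,\partial_\xi K=-\alpha(\Phi-\varphi)=O(e^{\kappa\xi}),\qquad \frac1a\lesssim d^{-\beta}\lesssim\frac1d .
\]
The interior gradient estimate, in balls of radius comparable to $d$, gives the second bound for $\xi\le-L-1$. For the other $\xi$ it follows from Lemma \ref{lem:reg}. The third bound then follows from the equation.
\end{proof}

\subsection*{Construction of an approximate solution.} Put
\[
\rho=\min\{\nu,2c_*\kappa\},\qquad r(\tau)=e^{-\rho\tau}.
\]
For a function $f(z,\xi)$ we write $f^\pm=f(z,\xi^\pm)$. For large $\tau$, the tube splits into the \emph{core} $\{\xi^+\le-L,\ \xi^-\le-L\}$ and two disjoint \emph{heads} $\{\xi^\pm>-L\}$. Let $\chi:\RR\to[0,1]$ be smooth, with $\chi=0$ for $\xi\le-L-1$ and $\chi=1$ for $\xi\ge-L$. We define
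\[
\cQ=\Phi^m-(1-\chi^-)K^+-(1-\chi^+)K^-,\qquad w=\cQ^{1/m}.
\]
Thus $w=\varphi^\pm$ in the heads, and $\Phi^m/2\le\cQ\le\Phi^m$ in the core. Lemma \ref{lem:reg} and its proof give
\begin{equation}\label{eq:Qreg}
|\nabla\cQ|+|\partial_\tau\cQ|\lesssim1,\qquad|\nabla\cQ-\cQ b|\lesssim\psi^{1/m},\qquad|\cQ(x,\tau)-\cQ(x,\tau')|\lesssim|\tau-\tau'|^{1/m}\psi .
\end{equation}

\begin{lem}\label{lem:glue}
For large $\tau$ we have $w=(1+O(r))S$. Moreover, $\cN[w]=0$ in the heads and $\cN[w]=O(r\psi^{-\beta})$ in the core.
\end{lem}
\begin{proof}
Note that $e^{\kappa\xi^+}e^{\kappa\xi^-}\lesssim r$, and that $\chi,\chi',\chi''$ are $O(e^{\kappa\xi})$. In the head $\{\xi^\pm>-L\}$ we have $\varphi^\mp/\Phi=1+O(r)$, so the claims hold there.

In the core put $s^\pm=K^\pm/\Phi^m$ and $X=\chi^-K^++\chi^+K^-$. Then
\[
\cQ=Q^++Q^--\Phi^m+X,\qquad S^m=\Phi^m(1-s^+)(1-s^-).
\]
By Corollary \ref{cor:tail},
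\[
s^\pm+\psi|\partial_\tau s^\pm|\lesssim e^{\kappa\xi^\pm},\qquad|X|\lesssim r\psi,\qquad|\partial_\tau X|\lesssim r,\qquad|\Delta X|\lesssim r\psi^{-\beta}.
\]
The first claim follows. Next, $\tilde X:=w-\varphi^+-\varphi^-+\Phi$ has the form $\Phi\,(s^+s^-f_1+X\Phi^{-m}f_2)$, where $f_1,f_2$ are smooth functions of $(s^+,s^-,X\Phi^{-m})$. Hence
\begin{equation}\label{eq:Xt}
|\tilde X|\lesssim r\Phi,\qquad|\partial_\tau\tilde X|\lesssim r\Phi/\psi\lesssim r\psi^{-\beta}.
\end{equation}
Since $\varphi^\pm$ and $\Phi$ are solutions, $\cN[w]=\partial_\tau\tilde X-\alpha\tilde X-\Delta X$, and we are done.
\end{proof}

\section{Convergence of the potentials}\label{sec:pot}
In this section and the next one we take $\ve(\tau)=\tau e^{-\tau}$ whenever $\nu=1$, also for $N=1$. By Lemma \ref{lem:kappa}, $\rho=\nu$ if $\nu\le1$, and $\rho>1$ if $\nu>1$. So, for large $t=e^\tau$,
\begin{equation}\label{eq:eps}
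r\le\ve,\qquad0\le-\ve'\le\ve,\qquad1+\int_1^ts^{-\rho}\rd s\lesssim t\,\ve(\tau).
\end{equation}
The potential of $u$ is $W(x,t)=\int_t^\infty u^m(x,s)\rd s$. By \eqref{eq:PME} and \eqref{eq:basic},
\[
0\le W\lesssim t^{-\alpha}\psi,\qquad-\Delta W=u,\qquad\partial_tW+(-\Delta W)^m=0 .
\]
On bounded time intervals, $W(\cdot,t)$ coincides with $W_0:=W(\cdot,0)$ for large $|y|$.

Suppose that $Z$ and $f=-\Delta Z$ are bounded, that $Z=0$ on the wall and that $f=0$ for $y\ge R$. Expanding in the basis $\psi_j$, we find
\begin{equation}\label{eq:green}
Z=\sum_j\frac{\psi_je^{-k_jy}}{2k_j}\int_\Omega f\,\psi_je^{k_jy}\rd x\qquad\text{for }y>R .
\end{equation}
Applied to $W(\cdot,t)$, this shows that the moments $M_j^\pm$ are conserved. It also shows that
\[
H^\pm:=W_0-\frac{M_1^\pm}{2k_1}\,\psi e^{\mp k_1y}
\]
is $O(e^{-k_2|y|})$ in $L^2(D)$ as $\pm y\to\infty$. There $H^\pm$ is harmonic and vanishes on the wall, so boundary estimates give
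\begin{equation}\label{eq:H}
|H^\pm|+|\partial_yH^\pm|\lesssim\psi e^{-k_2|y|}\qquad\text{for large }\pm y .
\end{equation}

The potential of the wave is $t^{-\alpha}\omega(z,y-c_*\tau)$, where $\omega(z,\xi)=\int_0^\infty e^{-\alpha s}Q(z,\xi-c_*s)\rd s$. It satisfies $-\Delta\omega=\varphi$ and $\alpha\omega+c_*\partial_\xi\omega=Q$. With $\omega_0=\Phi^m/\alpha$, Corollary \ref{cor:tail} gives
\begin{equation}\label{eq:omega}
|\omega_0-\omega|+|\partial_\xi\omega|\lesssim\psi e^{\kappa\xi},\qquad|\Delta(\omega_0-\omega)|\lesssim\Phi e^{\kappa\xi}.
\end{equation}
For $\xi\ge\xi_0$, the function $e^{k_1\xi}\omega$ does not depend on $\xi$. By \eqref{eq:green} and our normalization,
\begin{equation}\label{eq:ahead}
\omega=\frac{\psi e^{-k_1\xi}}{2k_1}\quad\text{for }\xi\ge\xi_0,\qquad\int_\Omega\varphi\,\psi_je^{k_j\xi}=0\quad\text{for }j\ge2 .
\end{equation}
We glue two of these potentials and correct them ahead of the fronts:
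\[
V(x,t)=t^{-\alpha}\big[\omega_0-(1-\chi^-)(\omega_0-\omega^+)-(1-\chi^+)(\omega_0-\omega^-)\big]+\chi^+H^++\chi^-H^- .
\]
By \eqref{eq:ahead} and the choice of $\ell^\pm$, we have $V=W_0$ wherever $\xi^+\ge\xi_0$ or $\xi^-\ge\xi_0$, for large $t$.

\begin{prop}\label{prop:pot}
For large $t$ we have $|W-V|\lesssim\ve\,t^{-\alpha}\psi$ in $\Omega$.
\end{prop}
\begin{proof}
\emph{Step 1: The equation for $V$.} We claim that
\begin{equation}\label{eq:R}
R_1:=\cQ+t^{m\alpha}\partial_tV=O(r\cQ),\qquad R_2:=w+t^\alpha\Delta V=O(rw).
\end{equation}
In the heads $V=t^{-\alpha}\omega^\pm+H^\pm$, and $R_1=R_2=0$. In the core,
\[
V=t^{-\alpha}(\omega^++\omega^--\omega_0)+\sum_\pm\chi^\pm\big[t^{-\alpha}(\omega_0-\omega^\mp)+H^\pm\big].
\]
The first term contributes $Q^++Q^--\Phi^m=\cQ-X$ to $-t^{m\alpha}\partial_tV$, and it contributes $w-\tilde X$ to $-t^\alpha\Delta V$. Where $\chi^\pm\ne0$ we have $|y|=c_*\tau+O(1)$, so that $t^\alpha e^{-k_2|y|}\lesssim t^{-\nu}\le r$ and $e^{\kappa\xi^\mp}\lesssim r$. By \eqref{eq:H} and \eqref{eq:omega}, the sum contributes $O(r\psi)$ and $O(r\Phi)$, respectively. Since $\cQ\asymp\psi$ in the core, \eqref{eq:R} follows from $|X|\lesssim r\psi$ and \eqref{eq:Xt}.

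Thus there are $C_0$ and $s_0$, with $C_0s_0^{-\rho}\le\frac12$, such that for $t\ge s_0$
\[
\partial_tV\le0,\qquad\Delta V\le0,\qquad|\partial_tV+(-\Delta V)^m|\le C_0t^{-\rho}|\partial_tV| .
\]
If $\theta_\pm\ge s_0$ solve $\theta_\pm'=1\pm C_0\theta_\pm^{-\rho}$, then $V(x,\theta_+(t))$ is a subsolution and $V(x,\theta_-(t))$ is a supersolution of the equation for $W$.

\noindent\emph{Step 2: Initial ordering.} Choose $R$ such that $V(\cdot,s_0)=W_0$ for $|y|\ge R$. In that region, monotonicity in time gives $V(\cdot,s)\le W_0$ for $s\ge s_0$, and $W(\cdot,t)\le V(\cdot,s_0)$ for $t\ge0$. Both $W_0$ and $V(\cdot,s_0)$ are superharmonic, zero on the wall and positive for $|y|\ge R$. By Hopf's lemma, they are $\gtrsim\psi$ for $|y|\le R$. In that part of the tube, $V$ and $W$ are $O(t^{-\alpha}\psi)$ as $t\to\infty$. So there are $s_1\ge s_0$ and $t_1$ such that
\[
V(\cdot,s_1)\le W_0,\qquad W(\cdot,t_1)\le V(\cdot,s_0)\qquad\text{in }\Omega .
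\]
We take $\theta_+(0)=s_1$ and $\theta_-(t_1)=s_0$.

\noindent\emph{Step 3: Comparison.} We claim that
\[
V(x,\theta_+(t))\le W(x,t)\le V(x,\theta_-(t))\qquad\text{for }t\ge t_1 .
\]
Let $f=V(x,\theta_+(t))-W$. On a bounded time interval, $f$ vanishes on the wall and for large $|y|$. If $f$ is positive somewhere, then $f-\sigma t$ has a positive maximum with $t>0$, for some small $\sigma>0$. There $\partial_tf>0$. Also $\Delta f\le0$, because $\Delta f$ is continuous and a strictly subharmonic function has no interior maximum. But $\Delta f\le0$ and Step 1 give $\partial_tf\le0$, a contradiction. The upper bound is proved in the same way.

Finally, $|\theta_\pm(t)-t|\lesssim t\ve$ by \eqref{eq:eps}, and $|\partial_tV|\lesssim t^{-1-\alpha}\psi$.
\end{proof}

\begin{cor}\label{cor:int}
{\rm(i)} $\sup_\Omega|v^m-\cQ|/\psi\to0$ as $\tau\to\infty$.

\noindent{\rm(ii)} For every $\delta>0$ there is $C_\delta$ such that $|v^m-\cQ|\le C_\delta\,\ve$ in $\{\cQ\ge\delta\}$, for large $\tau$.
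\end{cor}
\begin{proof}
The function $Z=t^\alpha(W-V)$ satisfies $|Z|\lesssim\ve\psi$ and
\begin{equation}\label{eq:Z}
\alpha Z-\partial_\tau Z=v^m-\cQ+R_1,\qquad-\Delta Z=v-w+R_2 .
\end{equation}

(i) For $0<s\le1$, the integrals of $v^m-\cQ$ over $[\tau-s,\tau]$ and over $[\tau,\tau+s]$ are $O(\ve\psi)$. Since $v$ is nondecreasing in $\tau$, \eqref{eq:Qreg} gives $|v^m-\cQ|\lesssim(\ve/s+s^{1/m})\psi$. Take $s=\sqrt\ve$.

(ii) Here the constants depend on $\delta$. By \eqref{eq:Qreg} and (i), each point of $\{\cQ\ge\delta\}$ with $\tau$ large is the centre of a space-time cylinder of fixed size in which $\cQ,v^m\ge\delta/2$. In a smaller cylinder, $v$, $w$ and $\bar a=(v^m-w^m)/(v-w)$ are smooth with uniform bounds, and $\bar a\asymp1$. By \eqref{eq:Z} and Lemma \ref{lem:glue},
\[
\partial_\tau Z-\alpha Z-\bar a\Delta Z=O(r),\qquad(\partial_\tau-\alpha)(v-w)-\Delta\big(\bar a(v-w)\big)=O(r).
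\]
We apply interior parabolic estimates \cite{LSU}, shrinking the cylinder each time. The first equation and $|Z|\lesssim\ve$ give $\|\Delta Z\|_{L^2}\lesssim\ve$, hence $\|v-w\|_{L^2}\lesssim\ve$. The second equation then gives $|v-w|\lesssim\ve$ at the centre.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $(N,m)\ne(1,2)$}\label{sec:proof}
It remains to carry the estimate of Corollary \ref{cor:int}(ii) into the set where $\cQ$ is small, that is, up to the wall and the fronts. Our supersolution is an advanced copy of $w$ which is \emph{lowered} near the fronts. This slows the fronts down, so the advance can be allowed to decay. By Proposition \ref{prop:steep}, the height lost in this way is less than the height gained by the advance. The subsolution is built symmetrically.

\subsection*{Construction of the barriers.} We extend the notation of Section \ref{sec:front} by setting $\cF=\cQ/\psi$, $q=\partial_\tau\cQ/\cQ$ and $a=m\cQ^\beta$. Let $g_0=10/\beta$ and $q_0=4(g_0+2)$. By Proposition \ref{prop:steep}, we can fix $f_0>0$ such that $4f_0\psi<\Phi^m$ in $D$ and
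\begin{equation}\label{eq:q0}
q\ge q_0\qquad\text{in }\{0<\cF\le2f_0\}.
\end{equation}
Note that $\{\cF\le2f_0\}$ is contained in the heads. Let $\zeta$ be smooth and nondecreasing, with $\zeta=-g_0$ on $[0,f_0/2]$ and $\zeta=2$ on $[f_0,\infty)$. Put
\[
g=\zeta(\cF)-\cQ^\sigma/B,\qquad\sigma=\tfrac1{2m},\qquad B=\sup\Phi^{m\sigma}.
\]
Then $|g|\le g_0+1$. Moreover, $g\ge1$ where $\cF\ge f_0$, and $g\le-g_0$ where $\cF\le f_0/2$. Using \eqref{eq:Qreg}, we fix $\eta_0\in(0,1/q_0]$ so small that $\cF$ varies by at most $f_0$ in a time $\eta_0$.

Let $h(\tau)$ and $\eta(\tau)$ be Lipschitz functions with
\begin{equation}\label{eq:heta}
0<\eta\le\min\{h,\eta_0\},\qquad|h'|\le\eta,\qquad|\eta'|\le\eta .
\end{equation}
The barriers are $v_\pm=Q_\pm^{1/m}$, where
\[
Q_\pm(x,\tau)=\cQ(x,s)\,E,\qquad E=1\pm\eta(\tau)g(x,s)\in[\tfrac34,\tfrac54],\qquad s=\tau\pm h(\tau).
\]
They are admissible in the comparison principle. Indeed, near the fronts $Q_\pm$ is a combination of translates of $Q$ and $Q^{1+\sigma}$, and Lemma \ref{lem:grad} gives $|\nabla Q|^2/Q\lesssim\varphi+|\partial_\xi\varphi|\in L^1$ on compact subsets of $\Omega$. In particular, $\cN[v_\pm]=0$ a.e.\ in $\{v_\pm=0\}$.

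\begin{lem}\label{lem:barrier}
There are $\delta,\delta',T_0>0$, independent of $h$ and $\eta$, with the following property. Let $\tau_*=\min\{\tau,s\}$, and assume that $\tau_*\ge T_0$ and $\ve(\tau_*)\le\delta'\eta(\tau)$. Then:

\noindent{\rm(i)} $\pm\cN[v_\pm]\ge0$ at the points $(x,\tau)$ with $0<\cQ(x,s)<\delta$;

\noindent{\rm(ii)} $\pm(v_\pm-v)\ge0$ at the points $(x,\tau)$ with $\cQ(x,s)\ge\delta$.
\end{lem}
\begin{proof}
We take $\delta'\le1$, so that $r(\tau_*)\le\eta$. Define
\[
\cM[f]=\partial_\tau f-mf^\beta\Delta f-f/\beta=mf^\beta\cN[f^{1/m}],\qquad\cD=a(\Delta+2\nabla\ln\cQ\cdot\nabla).
\]
By Lemma \ref{lem:glue}, $\cM[\cQ]=O(r)$, and $\cM[\cQ]=0$ in the heads. Since $a\Delta\cQ=(q-1/\beta)\cQ-\cM[\cQ]$, a direct computation gives
\begin{equation}\label{eq:res}
\begin{aligned}
\pm\frac{\cM[Q_\pm]}{\eta\cQ}={}&E\,\frac{h'\pm(1-E^\beta)}\eta\,q\pm E\,\frac{E^\beta-1}{\beta\eta}+\frac{\eta'}\eta g\\
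&+(1\pm h')\partial_sg-E^\beta\cD g\pm E^{1+\beta}\frac{\cM[\cQ]}{\eta\cQ},
\end{aligned}
\end{equation}
where $\cQ$, $q$ and $g$ are evaluated at $(x,s)$. The second and third terms together are at least $-4(g_0+1)$. We also have
\begin{equation}\label{eq:DQ}
\cD\cQ^\sigma=\sigma\cQ^\sigma\Big(q-\frac1\beta-\frac{\cM[\cQ]}\cQ+(1+\sigma)a|\nabla\ln\cQ|^2\Big).
\end{equation}

\noindent\emph{Step 1: Near the fronts.} Let $0<\cF<f_0/2$. Then $\cM[\cQ]=0$ and $g=-g_0-\cQ^\sigma/B$, and $q\ge q_0$ by \eqref{eq:q0}. Therefore
\[
\pm\frac{1-E^\beta}\eta\ge\frac{\beta g_0}2=5,\qquad\partial_sg\ge-\frac q2,\qquad-\cD g\ge0 .
\]
So the right-hand side of \eqref{eq:res} is at least $3q-4(g_0+1)-q>0$.

\noindent\emph{Step 2: Near the wall.} Let $\cF\ge f_0/2$ and $\cQ<\delta$, so that $\psi\asymp\cQ<\delta$. By \eqref{eq:Qreg}, $|q|+|\partial_sg|\lesssim1/\psi$, and $|\nabla\ln\cQ|\gtrsim1/\psi$ if $\delta$ is small. The function $\zeta(\cF)$ is constant in the core. In the heads, \eqref{eq:B} gives $\cD\ln\cF=\cE+\lambda_1a-1/\beta+q$, and so $|\cD\zeta(\cF)|\lesssim1+q\lesssim1/\psi$ by Lemma \ref{lem:grad}.

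Hence every term in \eqref{eq:res} is $O(1/\psi)$, except the one that comes from the last term of \eqref{eq:DQ}. That one is positive and $\gtrsim\psi^{\sigma+\beta-2}=\psi^{-1-\sigma}$. It dominates if $\delta$ is small enough. This fixes $\delta$ and proves (i).

\noindent\emph{Step 3: The set $\{\cQ\ge\delta\}$.} We claim that, for small $\delta'$,
\begin{equation}\label{eq:gap}
\pm\big(Q_\pm(x,\tau)-\cQ(x,\tau)\big)\ge\tfrac12\,\eta\,\cQ(x,s).
\end{equation}
Since $S$ is nondecreasing in time, Lemma \ref{lem:glue} gives
\begin{equation}\label{eq:mono}
\cQ(x,s')\le(1+C\delta'\eta)\,\cQ(x,s'')\qquad\text{for }\tau_*\le s'\le s'' .
\end{equation}
If $\cF(x,s)\ge f_0$, then $g\ge1$, and \eqref{eq:gap} follows from \eqref{eq:mono}. If $\cF(x,s)<f_0$, then $\cF\le2f_0$ at all times between $s$ and $s\mp\eta$. By \eqref{eq:q0}, according to the sign,
\[
\cQ(x,s-\eta)\le\big(1-\tfrac12q_0\eta\big)\cQ(x,s)\qquad\text{or}\qquad\cQ(x,s+\eta)\ge(1+q_0\eta)\,\cQ(x,s).
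\]
The time $s\mp\eta$ lies between $s$ and $\tau$, and $\frac12q_0\ge|g|+1$. So \eqref{eq:gap} follows again from \eqref{eq:mono}.

Now let $\cQ(x,s)\ge\delta$. If $\cQ(x,\tau)\ge\delta/4$, Corollary \ref{cor:int}(ii) gives $|v^m-\cQ|(x,\tau)\le C_{\delta/4}\,\delta'\eta$. This is at most $\delta\eta/2$ for small $\delta'$, and (ii) follows from \eqref{eq:gap}. By \eqref{eq:mono}, the case $\cQ(x,\tau)<\delta/4$ occurs only for the upper barrier. Then $v^m\le\delta/2\le Q_+$ by Corollary \ref{cor:int}(i), if $T_0$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Proof of {\rm(i)}.} Fix $T_1\ge T_0$ with $3\ve(T_1)\le\delta'\eta_0$. Given an initial time $\tau_1$ and $h_1>\eta_0$, let $\tau_2=\tau_1+(h_1-\eta_0)/\eta_0$ and define
\[
\eta=\eta_0,\quad h=h_1-\eta_0(\tau-\tau_1)\quad\text{on }[\tau_1,\tau_2],\qquad h=\eta=\eta_0\,\frac{\ve(\tau)}{\ve(\tau_2)}\quad\text{on }[\tau_2,\infty).
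\]
We take $\tau_1=T_1$ for $v_+$, and $\tau_1=T_1+h_1$ for $v_-$. In both cases $\tau_*\ge T_1$. By \eqref{eq:eps}, condition \eqref{eq:heta} and the hypotheses of Lemma \ref{lem:barrier} hold for all $\tau\ge\tau_1$.

We now choose $h_1$ so that the data at $\tau_1$ are ordered. As $h_1\to\infty$, $\cQ(\cdot,T_1+h_1)/\Phi^m\to1$ uniformly on the support of $v(\cdot,T_1)$, and $g\ge1$ there. Hence $v_+\ge v$ at $\tau_1$ for large $h_1$. On the other hand, $Q_-(\cdot,\tau_1)$ does not depend on $h_1$, has bounded support, and is at most $(1-\eta_0)\Phi^m$. By Corollary \ref{cor:int}(i), it lies below $v^m(\cdot,T_1+h_1)$ for large $h_1$.

By Lemma \ref{lem:barrier}, $\cN[v_+]\ge0$ a.e.\ in $\{v>v_+\}$, and $\cN[v_-]\le0$ a.e.\ in $\{v_->v\}$. The comparison principle gives $v_-\le v\le v_+$ for large $\tau$. Since $h=\eta\lesssim\ve$ for large $\tau$, and $w=(1+O(r))S$, we obtain \eqref{eq:main}.

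\noindent\emph{Step 2: Proof of {\rm(ii)} and {\rm(iii)}.} The function $S$ is positive exactly where $\xi^+<\Gamma(z)$ and $\xi^-<\Gamma(z)$. So \eqref{eq:main} implies \eqref{eq:FB}. The regularity of $\Gamma$ was shown in Proposition \ref{prop:steep}. By \eqref{eq:main} and Lemma \ref{lem:reg}, $v$ satisfies both hypotheses of Lemma \ref{lem:tail} if $R$ and $\tau_1$ are large. This gives \eqref{eq:inner}.

\noindent\emph{Step 3: Proof of {\rm(iv)}.} The conservation of $M_2^+$ and \eqref{eq:ahead} give
\begin{equation}\label{eq:moment}
\int_\Omega(v-\varphi^+)\,\psi_2\,e^{k_2\xi^+}\rd x=M_2^+e^{-k_2\ell^+}e^{-\nu\tau}.
\end{equation}
Suppose that \eqref{eq:main} holds with $\eta$ in place of $C\ve$. By Corollary \ref{cor:tail},
\[
|v-\varphi^+|\le(1+\eta)\varphi(z,\xi^+-c_*\eta)-(1-\eta)\varphi(z,\xi^++c_*\eta)+Ce^{\kappa\xi^-}\varphi^+ .
\]
Since $k_2>\kappa$, the left-hand side of \eqref{eq:moment} is $O(\eta+e^{-2c_*\kappa\tau})$. If $\nu\le1$, then $2c_*\kappa>\nu$ by Lemma \ref{lem:kappa}, and the first claim follows.

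The solutions $u(x,t+t_0)$ all have the same shifts $\ell^\pm$. Suppose that the one with parameter $t_0$ satisfies \eqref{eq:FB} with error $o(1/t)$. Then for $t_0'\ne t_0$ the difference in \eqref{eq:FB} equals
\[
c_*\ln\frac{t+t_0'-t_0}t+o(1/t),
\]
which is not $o(1/t)$. As \eqref{eq:main} implies \eqref{eq:FB} with the same rate, the second claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main} when $N=1$ and $m=2$}\label{sec:strip}
If $N=1$, then $\nu=1$ exactly when $m=2$. In this case Section \ref{sec:proof} proves the theorem with $\ve=\tau e^{-\tau}$, and we now remove the factor $\tau$. It is enough to show that $Z=t(W-V)$ satisfies
\begin{equation}\label{eq:goal}
|Z|\lesssim e^{-\tau}.
\end{equation}
Indeed, $r=e^{-\tau}$, so the proof of Corollary \ref{cor:int}(ii) and all of Section \ref{sec:proof} then apply with $\ve=e^{-\tau}$.

\begin{proof}[Proof of \eqref{eq:goal}]
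By scaling we may take $D=(0,\pi)$, so that $k_j=j$ and $c_*=\alpha=1$. Let $f^*(z,y)=f(\pi-z,y)$. By uniqueness, $\varphi$ is even under this reflection, and hence so is $w$. We estimate the odd and even parts of $Z$ separately.

\noindent\emph{Step 1: The odd part.} In the half-strip $\{0<z<\pi/2\}$, the function $f=W-W^*$ vanishes on the boundary and solves $\partial_tf=(u+u^*)\Delta f$. By \eqref{eq:green} and since $W_0\in C^1(\overline\Omega)$, we have $|f|\lesssim e^{-2|y|}\sin2z$ at $t=0$. The functions $e^{\pm2y}\sin2z$ are harmonic, so this bound persists for all $t$, by the maximum principle used in Proposition \ref{prop:pot}. Thus $|f|\lesssim t^{-2}\sin2z$ in the closure of the heads.

In the core, $v,v^*\ge\Phi/2$ for large $t$. Also $\Phi(2z)\le\sqrt2\,\Phi(z)$, because $\Phi^2$ is concave. Therefore
\[
\big(\partial_t-(u+u^*)\Delta\big)\big[t^{-2}\Phi^2(2z)\big]=t^{-3}\Phi(2z)\big[4(v+v^*)-2\Phi(2z)\big]\ge0,
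\]
and comparison gives $|f|\lesssim t^{-2}$ in the core. The odd part of $V$ is $O(t^{-2})$ by \eqref{eq:H}. So the odd part of $Z$ is $O(e^{-\tau})$.

\noindent\emph{Step 2: The equation for the even part.} Let $\cT=\partial_\tau-1-2w\Delta$, where the last term is omitted at the points with $w=0$. By \eqref{eq:Z},
\[
\cT Z=-(v-w)^2-R_1+2wR_2 .
\]
Lemma \ref{lem:grad} gives $aq^2\lesssim1+q$, and so $|\partial_\xi\varphi|=aq/4$ is bounded. Hence \eqref{eq:main}, with $\ve=\tau e^{-\tau}$, implies $|v-w|\lesssim\tau e^{-\tau}$.

Since $\psi_2$ is odd, the even parts of $H^\pm$ satisfy \eqref{eq:H} with $k_3=3$ in place of $k_2$. The proof of \eqref{eq:R} then shows that the even parts of $R_1$ and $R_2$ are $O(e^{-\mu\tau})$, where $\mu=2\kappa$. By Lemma \ref{lem:kappa}, $1<\mu<2$. So the even part $Z_e$ of $Z$ satisfies $|\cT Z_e|\lesssim e^{-\mu\tau}$. It vanishes on the wall, and also where $\max\xi^\pm\ge R$, for some $R$.

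\noindent\emph{Step 3: A barrier.} Let $\Xi(\xi)=\exp\big(-5\int_{-\infty}^\xi\chi\big)$ and $J=\Xi(\xi^+)\,\Xi(\xi^-)\exp(-B\psi^{3/2})$. Then
\[
\frac{\partial_\tau J}J=5(\chi^++\chi^-),\qquad-\frac{\Delta J}J\ge C^{-1}B\psi^{-1/2}-C_B,
\]
with $C$ independent of $B$. In the heads $\chi^++\chi^-=1$, and in the core $w\gtrsim\psi^{1/2}$. So, if we fix $B$ large,
\[
\cT(e^{-\mu\tau}J)\ge(2-Cw)\,e^{-\mu\tau}J\ge(1-C'\cQ)\,e^{-\mu\tau}J .
\]
Moreover, $\cT(e^{-\tau}\cQ)=e^{-\tau}\cM[\cQ]=O(e^{-2\tau})$, and therefore $\cT(-e^{-\mu\tau}\cQ)=(\mu-1)e^{-\mu\tau}\cQ+O(e^{-2\tau})$. For large $A$, it follows that
\[
\bar Z=e^{-\mu\tau}J+A\,(e^{-\tau}-e^{-\mu\tau})\,\cQ
\]
satisfies $\bar Z\gtrsim e^{-\mu\tau}$ and $\cT\bar Z\gtrsim e^{-\mu\tau}$ in $\{\max\xi^\pm\le R\}$, for all $\tau$ beyond some $\tau_1$.

If $C$ is large, the functions $\pm Z_e-C\bar Z$ are negative on the parabolic boundary of this region, and $\cT(\pm Z_e-C\bar Z)<0$ inside it. At a first interior zero we would have $\cT(\pm Z_e-C\bar Z)\ge0$. Hence there is none, and $|Z_e|\le C\bar Z\lesssim e^{-\tau}$.
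\end{proof}

\end{document}
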